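\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ddb}{\sqrt{-1}\partial\bar{\partial}}
\newcommand{\tl}{\tilde{\triangle}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cM}{\mathcal{M}}

\title{The complex Monge-Amp\`{e}re equation on compact Hermitian manifolds at the critical Sobolev exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the equation $(\omega+\ddb\phi)^n=e^F\omega^n$ on an arbitrary compact Hermitian manifold. We prove the Laplacian estimate when $\nabla F$ lies in the Lorentz space $L^{2n,1}$. We also prove $W^{2,p}$ estimates, for all finite $p$, when $F$ is the sum of a continuous function and a function with gradient in $L^{2n,s}$, $s<\infty$. This includes $F\in W^{1,2n}$. Both ranges of Lorentz exponents are optimal. On K\"{a}hler manifolds, on Hermitian surfaces and on some further Hermitian manifolds, the $W^{2,p}$ estimates hold for every $F$ of vanishing mean oscillation, bounded or not.
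\end{abstract}

\section{Introduction}
Let $(M,\omega)$ be a compact connected Hermitian manifold of complex dimension $n\geq2$, with $\omega=\sqrt{-1}g_{i\bar j}dz^i\wedge d\bar z^j$. We ask how rough a real function $F$ may be if the second derivatives of the solution of
\begin{equation}\label{MA}
\left\{\begin{array}{l}
\tilde\omega^n=e^F\omega^n\\
\tilde\omega=\omega+\ddb\phi>0\\
\sup_M\phi=-1
\end{array}\right.
\end{equation}
are to remain under control. Put $\tilde g_{i\bar j}=g_{i\bar j}+\phi_{i\bar j}$ and
$$\triangle h=g^{i\bar j}h_{i\bar j},\quad \tl h=\tilde g^{i\bar j}h_{i\bar j},\quad |\nabla h|^2=g^{i\bar j}h_ih_{\bar j},\quad |\tilde\nabla h|^2=\tilde g^{i\bar j}h_ih_{\bar j}.$$
Norms, volumes $|\cdot|$ and geodesic balls $B$ refer to $\omega$, and $h_B$ is the mean of $h$ over $B$. If $h^*$ is the decreasing rearrangement of $|h|$, the Lorentz norms of $h$ are
$$\|h\|_{L^{2n,s}}=\|t^{\frac1{2n}}h^*(t)\|_{L^s(dt/t)}.$$
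The space $W^kL^{2n,s}$ consists of the functions whose derivatives up to order $k$ lie in $L^{2n,s}$. It increases with $s$, and $W^1L^{2n,2n}=W^{1,2n}$. For $q_0>2n$ we have $W^{1,q_0}\subset W^1L^{2n,1}\subset C^0$ (see \cite{St}). We say that $F\in VMO$, with VMO modulus $\varpi$, if $\varpi$ is nondecreasing, $\varpi(0+)=0$, and $(|F-F_B|^2)_B\leq\varpi(r)^2$ for every ball $B$ of radius $r$.

For smooth $F$, equation (\ref{MA}) can be solved after adding a constant to $F$. This is due to Yau \cite{Ya} in the K\"{a}hler case and to Tosatti-Weinkove \cite{TW2} in general. Chen-He \cite{CH} obtained the Laplacian estimate on K\"{a}hler manifolds for $F\in W^{1,q_0}$, $q_0>2n$. Chu \cite{Chu} extended it to Hermitian manifolds on which $\partial\bar\partial\tilde\omega^{n-1}$ is a priori bounded, which he called condition $(*)$.

There has been much progress recently. Li-Wang-Zheng \cite{LWZ} proved the $C^{2,\alpha}$ estimate for $F\in C^\alpha$ on K\"{a}hler manifolds; see also \cite{Hess} for Hessian equations on Hermitian manifolds. Miao-Shen \cite{MS} proved a $C^2$ estimate for Dini continuous $F$ on all compact almost Hermitian manifolds, and showed that no weaker modulus of continuity suffices. Their theorem already removes $(*)$ when $q_0>2n$.

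Below the Dini class, Seyyedali \cite{Se} proved $W^{2,p}$ estimates on K\"{a}hler manifolds when $F$ is continuous, or close in $L^\infty$ to a continuous function. For the real equation such estimates go back to Caffarelli \cite{Caf}, and Huang \cite{Hu} treated bounded densities with a VMO type condition.

These results do not cover the exponent $q_0=2n$. A function in $W^{1,2n}$ may be unbounded, and a function in $W^1L^{2n,1}$, such as $1/\log|z|$ near $z=0$, need not be Dini continuous. Our first theorem is the endpoint form of the estimate of Chen-He and Chu, with no condition on $\omega$.

\begin{theorem}\label{thmA}
Let $(M,\omega)$ be any compact Hermitian manifold. Every smooth solution of (\ref{MA}) satisfies
$$\|n+\triangle\phi\|_{L^\infty}\leq C(\|F\|_{W^1L^{2n,1}},M,\omega).$$
\end{theorem}

The main step is a $W^{2,p}$ estimate. One part of it uses the following variant of $(*)$.

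\begin{definition}
We say that $(M,\omega)$ satisfies condition $(\dagger)$ if there is a constant $A_0\geq0$ such that
$$n\ddb(\omega+\ddb\varphi)^{n-1}\leq A_0\,\omega^n$$
for all smooth $\varphi$ with $\omega+\ddb\varphi>0$.
\end{definition}

\begin{remark}
Condition $(\dagger)$ holds if $\omega$ is K\"{a}hler, if $n=2$, if $n=3$ and $\partial\bar\partial\omega=0$, and if $\partial\bar\partial\omega=\partial\bar\partial\omega^2=0$. In each case the left side does not depend on $\varphi$. These are the examples of $(*)$ given in \cite{Chu}.
\end{remark}

\begin{theorem}\label{thmB}
Let $\phi$ be a smooth solution of (\ref{MA}) and let $p<\infty$. Then $\|\phi\|_{W^{2,p}}\leq C$ in each of the following cases.
\begin{enumerate}[(1)]
\item The metric $\omega$ is arbitrary, $F=F_1+F_2$ with $F_1,F_2$ smooth, and $1\leq s<\infty$. Here $C$ depends only on $p$, $s$, $M$, $\omega$, $\|F_1\|_{L^\infty}$, a modulus of continuity of $F_1$, and $\|F_2\|_{W^1L^{2n,s}}$.
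\item The metric $\omega$ satisfies $(\dagger)$. Here $C$ depends only on $p$, $M$, $\omega$, $\|F\|_{L^1}$ and a VMO modulus of $F$.
\end{enumerate}
\end{theorem}

With $F_2=0$, case (1) extends the estimate of \cite{Se} for continuous $F$ to all Hermitian manifolds. To our knowledge, case (2) is new even on a flat torus. We do not know whether it holds without $(\dagger)$. The estimates give the following existence theorem.

\begin{theorem}\label{thmC}
Suppose that $F\in C^0+W^1L^{2n,s}$ for some $s<\infty$, or that $(\dagger)$ holds and $F\in VMO$. Then there are a constant $b$ and a function $\phi\in\bigcap_{p<\infty}W^{2,p}$ with $\sup_M\phi=-1$ such that $\tilde\omega>0$ and $\tilde\omega^n=e^{F+b}\omega^n$ almost everywhere. If $F\in W^1L^{2n,1}$, then $\phi\in W^3L^{2n,1}\subset C^2$, and $(\phi,b)$ is the unique classical solution.
\end{theorem}

In the Appendix we show that Theorem \ref{thmA} fails for $L^{2n,s}$ whenever $s>1$, and that Theorem \ref{thmC} fails for $L^{2n,\infty}$ and for $BMO$. Thus, on every compact Hermitian manifold, the hypothesis $\nabla F\in L^{2n,s}$ gives the Laplacian estimate exactly when $s=1$, and gives $W^{2,p}$ regularity for all $p$ exactly when $s<\infty$.

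The proof of Theorem \ref{thmB} does not differentiate the equation and, unlike those in \cite{LWZ,Se}, uses no flow. We apply $\tl$ to the difference between $\phi$ and its mean over a ball whose radius varies with the center (Lemma \ref{key}). In case (1), the maximum principle with two radii gives a Morrey estimate, which controls the torsion. Maximizing over the radius gives a good-$\lambda$ inequality for $n+\triangle\phi$, and hence the $L^p$ bound.

Several ingredients have precedents. Treating the radius as a complex variable is an idea of Kiselman \cite{Ki} and Demailly \cite{De}. A holomorphic dilation depending on the solution also appears in the three-point argument of Hung-Liu-Trudinger \cite{HLT}. Differences between a solution and its ball means are used for interior estimates in \cite{DHH,JLZ}. Our barrier combines the auxiliary Monge-Amp\`{e}re equations of Guo-Phong-Tong \cite{GPT} with a subsolution construction of Guedj-Lu \cite{GL}. The integration by parts in Section \ref{secL} is that of \cite{CH,Chu}.

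\section{Some preliminary computations}
Throughout Sections 2--5, $\phi$ is a smooth solution of (\ref{MA}). A constant is \emph{geometric} if it depends only on $(M,\omega)$. Other constants may depend on the data of the statement being proved, and $C$ may change at each occurrence. Let $\cM$ be the centered Hardy-Littlewood maximal operator of $M$; it preserves continuity. We write
$$u=n+\triangle\phi,\qquad \tau=\tr_{\tilde g}g=n-\tl\phi,\qquad \hat u=\cM(1+u).$$
By Stokes' theorem and $d\tilde\omega=d\omega$, for $h\in C^{1,1}(M)$,
\begin{equation}\label{stokes}
\int_M\tl h\,\tilde\omega^n=n\int_Mh\,\ddb\tilde\omega^{n-1},\qquad |\partial\bar\partial\tilde\omega^{n-1}|\leq C(1+u)^{n-2}\omega^n.
\end{equation}
We use the $C^0$ estimate in the following form.

\begin{theorem}[\cite{DK,Bl}]\label{C0}
We have $\|\phi\|_{L^\infty}\leq C(\|e^F\|_{L^4},M,\omega)$.
\end{theorem}

Integrating $\triangle\phi$ by parts, we get $\|u\|_{L^1}\leq C$ with the same dependence. Hence $\hat u$ is bounded in weak $L^1$.

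In both cases of Theorem \ref{thmB} we have, for every $a>0$,
\begin{equation}\label{exp}
\int_Me^{a|F|}\omega^n+\sup_B\big(e^{a|F-F_B|}\big)_B\leq C(a).
\end{equation}
In case (1) we may assume $s>1$. Then (\ref{exp}) follows from the scale invariant inequality of Trudinger and Brezis-Wainger \cite{BW}, which bounds the mean over $B$ of $\exp\big(c(|F_2-(F_2)_B|/\|\nabla F_2\|_{L^{2n,s}})^{s/(s-1)}\big)$. In case (2), the John-Nirenberg inequality treats the balls of radius at most some $r(a)>0$. A finite covering then bounds the integral over $M$, and this bound treats the larger balls.

Write $D_R=\{|z|<R\}\subset\mathbb C^n$. We fix finitely many holomorphic charts, indexed by $\alpha$, each containing $\overline{D}_4$, such that the sets $D_1$ cover $M$.

\begin{lemma}\label{barrier}
Let $H\geq0$ be continuous on $M$ and let $q>1$. There is $\psi\in C^\infty(M)$ with
$$-C\leq\psi\leq0,\qquad \tl\psi\geq H+\tau+\hat u^{\frac1{2n}}-C,$$
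where $C=C(q,\|H^ne^F\|_{L^q},\|e^F\|_{L^4},M,\omega)$.
\end{lemma}

\begin{proof}
Put $H'=H+\hat u^{1/(2n)}$. Since $\hat u^{1/2}$ is bounded in $L^{3/2}$, the function $(H')^ne^F$ is bounded in $L^{\min(q,12/11)}$. In each chart choose a smooth $h$ with $0<h-(H')^n\det\tilde g<1$ on $\overline D_4$. By \cite{CKNS}, there is a plurisubharmonic $\rho\in C^\infty(\overline D_4)$ with $\det(\rho_{i\bar j})=h$ and zero boundary values. Ko\l odziej's estimate \cite{Ko} for densities in $L^{q'}$, $q'>1$, gives $-C'\leq\rho\leq0$.

The regularized maximum of $\rho$ and $(C'+2)(|z|^2-2)$ is smooth and plurisubharmonic. It equals $\rho$ on $D_1$, and it equals the second function where $|z|^2\geq3$. Multiply it by a fixed cutoff which is $1$ on $D_2$ and is supported in $D_3$, and call the result $\rho_\alpha$. Then $|\rho_\alpha|\leq C$ and $\ddb\rho_\alpha\geq-C\omega$ on $M$. On $D_1$ we have $\tl\rho_\alpha\geq nH'$ by the arithmetic-geometric mean inequality. Hence $\tl\sum_\alpha\rho_\alpha\geq H'-C''\tau$. By Theorem \ref{C0}, we can take $\psi=\sum_\alpha\rho_\alpha-(C''+1)\phi$ minus a constant.
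\end{proof}

Let $\eta$ be Lebesgue measure on $D_1$, normalized to have mass one. In a chart, for $z\in\overline D_2$ and $0\leq r\leq1$, define
$$U=\sum_k\tilde g_{k\bar k},\qquad \av{h}_r(z)=\int h(z+ry)\,d\eta(y),\qquad W(z,r)=\av{\phi}_r(z)-\phi(z)+C_0r^2.$$
Here $C_0\geq1+\sup\sum_kg_{k\bar k}$ is a geometric constant, fixed in the proof of Lemma \ref{key}. Note that $U$ is comparable to $u$, and that $W\leq C$ by Theorem \ref{C0}. Integration by parts gives
$$\partial_r\av{\phi}_r=2r\int(1-|y|^2)\sum_k\phi_{k\bar k}(z+ry)\,d\eta(y).$$
Therefore, with geometric constants,
\begin{equation}\label{W1}
C^{-1}r\av{1+U}_{r/2}\leq\partial_rW\leq Cr\av{1+U}_r.
\end{equation}
In particular $W(z,\cdot)$ increases from $0$, and $r\partial_rW\geq C^{-1}r^2$. Integrating (\ref{W1}) over $[2r,4r]$, we obtain
\begin{equation}\label{W2}
r^2\av{1+U}_r\leq C\big(W(z,4r)-W(z,r)\big)\qquad(r\leq\tfrac14).
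\end{equation}
Small balls in different charts are comparable. So (\ref{W1}) also gives a geometric $C_1>1$ such that, if $x\in M$ lies in $\overline D_2$ for two charts $\alpha$ and $\beta$,
\begin{equation}\label{W3}
W_\alpha(x,r)\leq C_1W_\beta(x,C_1r)\qquad(r\leq C_1^{-1}).
\end{equation}

The next lemma takes the place of the Aubin-Yau inequality.

\begin{lemma}\label{key}
There are a geometric constant $C_2$ and a dimensional constant $c_n\geq1$ with the following property. Let $\sigma$ be a smooth real function near $z_0\in D_2$, with $r=e^{\sigma(z_0)}<1$. Put $\ell(\xi)=2\sum_i\sigma_i(z_0)\xi^i$, and define the number $E$ by
$$\tl\big[W(z,e^{\sigma(z)})\big]=E+r\partial_rW\cdot\big(\tl\sigma-C_2(\tau+1)\big)\quad\text{at }z_0.$$
Then, at $z_0$,
\begin{enumerate}[(a)]
\item $E\geq\av{F}_r-F$;
\item $E\geq\av{F}_r-F+1$, if $U\geq c_n\av{U}_r$ or $r|\ell|\geq c_n$;
\item $E\geq\av{U}_r/(4U)-n$, if $r|\ell|\leq\frac12$.
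\end{enumerate}
\end{lemma}

\begin{proof}
The affine function $\sigma_0=\log r+\operatorname{Re}\ell(z-z_0)$ agrees with $\sigma$ to first order at $z_0$. Hence, at $z_0$,
$$\tl[W(z,e^\sigma)]=\tl[W(z,e^{\sigma_0})]+r\partial_rW\,\tl\sigma.$$
Since $\eta$ is invariant under $y\mapsto e^{\sqrt{-1}t}y$,
\begin{equation}\label{hol}
W(z,e^{\sigma_0})=\int\phi\big(z+re^{\ell(z-z_0)}y\big)\,d\eta(y)-\phi(z)+C_0r^2\big|e^{\ell(z-z_0)}\big|^2.
\end{equation}
The argument of $\phi$ in the integral is holomorphic in $z$. Its differential at $z_0$ is $P_y\xi=\xi+r\ell(\xi)y$. Write $g[\xi]=g_{i\bar j}\xi^i\bar\xi^j$, and define a Hermitian form by
$$\chi[\xi]=\int\tilde g(z_0+ry)[P_y\xi]\,d\eta(y).$$
Taylor's formula and $\int y\,d\eta=0$ give
$$\int g(z_0+ry)[P_y\xi]\,d\eta(y)\leq g(z_0)[\xi]+C_gr^2\big(|\xi|^2+|\ell(\xi)|^2\big),$$
where $C_g$ depends only on the $C^2$ norm of $g$ in the charts. We fix $C_0\geq C_g$. The last term of (\ref{hol}) has complex Hessian $C_0r^2|\ell(\xi)|^2$. So the complex Hessian of (\ref{hol}) at $z_0$ is at least $\chi[\xi]-\tilde g[\xi]-C_gr^2|\xi|^2$.

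Let $f=\log\det\tilde g=F+\log\det g$, so that $\av{f}_r-f\geq\av{F}_r-F-C_g'r^2$ with $C'_g\geq0$ geometric. Let $\mu_1\leq\dots\leq\mu_n$ be the eigenvalues of $\chi$ with respect to $\tilde g(z_0)$. As $r\partial_rW\geq C^{-1}r^2$, a large $C_2$ gives
\begin{equation}\label{E1}
E\geq\sum_i(\mu_i-1)+C_g'r^2.
\end{equation}
If $r|\ell|\leq\frac12$, then $\|P_y^{-1}\|\leq2$. Thus $\sum_i\mu_i\geq U^{-1}\sum_k\chi_{k\bar k}\geq\av{U}_r/(4U)$, which proves (c).

In general $\det P_y=1+r\ell(y)$. The concavity of $\log\det$ and Jensen's formula on circles give
$$\log\det\chi\geq\av{f}_r+J,\qquad J=\int\log|1+r\ell(y)|^2d\eta=2\int\log^+|r\ell(y)|\,d\eta.$$
Thus $J\geq0$ and $J\geq2\log(1+r|\ell|)-C(n)$. By (\ref{E1}),
$$E\geq\av{F}_r-F+\Gamma,\qquad\Gamma=J+\sum_i(\mu_i-1-\log\mu_i)\geq J.$$
This proves (a), and it proves (b) when $r|\ell|\geq c_n$. Finally,
$$\mu_1U\leq\sum_k\chi_{k\bar k}\leq(1+r|\ell|)^2\av{U}_r.$$
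So $\Gamma\geq J-1-\log\mu_1\geq\log(U/\av{U}_r)-C(n)-1$, and the other half of (b) follows.
\end{proof}

\section{The Morrey estimate}
The argument of this section is pointwise, so it applies to every Hermitian metric.

\begin{theorem}\label{morrey}
For each $\gamma\in[1,2)$ there is $\kappa=\kappa(\gamma,M,\omega)>0$ with the following property. Let $q>1$, and let $H\geq0$ be a continuous function on $M$ such that, in every chart,
\begin{equation}\label{hyp}
F-\av{F}_r\leq\kappa+r^\gamma H\quad\text{on }\overline D_2,\quad0<r\leq1.
\end{equation}
Then $W(z,r)\leq Cr^\gamma$, where $C=C(\gamma,q,\|H^ne^F\|_{L^q},\|e^F\|_{L^4},M,\omega)$.
\end{theorem}

\begin{proof}
Put
$$S(x)=\sup_{0<\rho\leq\operatorname{diam}M}\rho^{2-\gamma}(1+u)_{B(x,\rho)}\leq C\hat u(x).$$
By (\ref{W1}), (\ref{W2}) and $\|u\|_{L^1}\leq C$, there is a geometric $C_3\geq1$ such that on $\overline D_2$, in every chart and for every $\theta\in(0,1)$,
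\begin{equation}\label{S1}
\av{U}_r\leq C_3Sr^{\gamma-2},\qquad W(\cdot,r)\leq C_3Sr^\gamma,\qquad S\leq C_3\sup_{0<r\leq\theta}\frac{W(\cdot,r)}{r^\gamma}+C(\theta).
\end{equation}
We shall fix $\theta=\theta(\gamma,M,\omega)\leq1/(2c_n)$ below. Set
$$\kappa=\frac{\theta^\gamma}{8C_3^2},\qquad Z(z,r)=W(z,\theta r)+2\kappa W(z,r),\qquad X(z,r)=\frac{Z(z,r)}{(\theta r)^\gamma}.$$
Let $\psi$ be given by Lemma \ref{barrier}. Choose a geometric $N$ with $e^{3N}>4C_3^2$, and let $A$ be a large geometric constant. Consider
$$Q=\log X+\Psi,\qquad\Psi=A\psi-N|z|^2,$$
on $\overline D_2\times(0,1]$ in all the charts. Since $\phi$ is smooth and $\gamma<2$, we have $Q\to-\infty$ uniformly as $r\to0$. So $Q$ attains its largest value in some chart, at some $(z_0,r)$. It suffices to bound $S=S(z_0)$, for then $Q\leq C$ and $X\leq C$ everywhere. We may therefore assume that $S$ exceeds any given constant depending on the data.

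By (\ref{S1}), in each chart for which our point lies in $\overline D_2$, the maximum of $X$ over the radius lies between $S/(2C_3)$ and $2C_3S$. The point lies in $D_1$ for some chart, so the choice of $N$ forces $|z_0|<2$. Also $r<1$, because $X(z_0,1)\leq C\theta^{-\gamma}$. Thus $\partial_rQ=0$, which gives
\begin{equation}\label{S2}
r\partial_rZ=\gamma(\theta r)^\gamma X\geq r^\gamma.
\end{equation}

Next we show that the means of $U$ at the two radii are far apart. Put $\rho=\theta r$ and $a=1/(8C_3^2)$. From $X\geq S/(2C_3)$ and (\ref{S1}) we get
$$W(z_0,\rho)\geq\frac{S\rho^\gamma}{4C_3},\qquad W(z_0,a\rho)\leq\frac{S\rho^\gamma}{8C_3}.$$
By (\ref{W1}), $W(z_0,\rho)-W(z_0,a\rho)\leq Ca^{-2n}\rho^2\av{1+U}_\rho$. Since $S$ is large, $\av{U}_\rho$ is at least a geometric multiple of $S\rho^{\gamma-2}$. Using (\ref{S1}) again, we obtain $\av{U}_{\theta r}\geq c\,\theta^{\gamma-2}\av{U}_r$ with $c>0$ geometric. We fix $\theta$ so small that this implies
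\begin{equation}\label{S3}
\av{U}_{\theta r}\geq4(n+1)c_n\av{U}_r.
\end{equation}

Now take $\sigma=\log r+(\Psi-\Psi(z_0))/\gamma$. Then $Q(z,e^{\sigma(z)})$ and $\log Z(z,e^{\sigma(z)})$ differ by a constant, so $Z(z,e^{\sigma(z)})$ has a local maximum at $z_0$. Let $E$ and $E'$ be the numbers of Lemma \ref{key} for $\sigma$ and for $\sigma+\log\theta$. Both have the same $\ell$, and
\begin{equation}\label{S4}
0\geq E'+2\kappa E+r\partial_rZ\cdot\big(\tl\sigma-C_2(\tau+1)\big).
\end{equation}
By Lemma \ref{key}(a) and (\ref{hyp}), both $E$ and $E'$ are at least $-\kappa-r^\gamma H$. If $U\geq c_n\av{U}_r$ or $r|\ell|\geq c_n$, then (b) gives $E\geq1-\kappa-r^\gamma H$. Otherwise $U<c_n\av{U}_r$ and $\theta r|\ell|\leq\frac12$, so (c) and (\ref{S3}) give $E'\geq1$. As $2\kappa\leq1$, in either case
$$E'+2\kappa E\geq2\kappa-2(\kappa+r^\gamma H)=-2r^\gamma H.$$
By (\ref{S2}) and (\ref{S4}), $\tl\sigma\leq2H+C_2(\tau+1)$ at $z_0$. Hence $A\tl\psi\leq C(H+\tau+1)$, where $C$ is geometric and independent of $A$. We take $A=C$. Lemma \ref{barrier} now bounds $\hat u(z_0)$, and therefore $S$.
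\end{proof}

\begin{corollary}\label{cormorrey}
In case (1) of Theorem \ref{thmB}, $W(z,r)\leq C(\gamma)r^\gamma$ for every $\gamma\in[1,2)$.
\end{corollary}

\begin{proof}
The modulus of continuity and the bound of $F_1$ give $F_1-\av{F_1}_r\leq\frac\kappa2+Cr^\gamma$. By Young's inequality,
\begin{equation}\label{F2}
|F_2-\av{F_2}_r|\leq C\int_0^r\av{|\nabla F_2|}_t\,dt\leq Cr\cM|\nabla F_2|\leq\frac\kappa2+Cr^\gamma(\cM|\nabla F_2|)^\gamma.
\end{equation}
So (\ref{hyp}) holds with $H=C(1+\cM|\nabla F_2|)^\gamma$. The gradient of $F_2$ is bounded in $L^m$ for all $m<2n$. By the maximal theorem and (\ref{exp}), $H^ne^F$ is bounded in $L^q$ for $1<q<2/\gamma$.
\end{proof}

\section{The $W^{2,p}$ estimate}
We work under the assumptions of Theorem \ref{thmB}, and we may suppose $p>n$. In case (1) we set $A_0=0$. In case (2), $A_0$ is the constant in $(\dagger)$, and we set $F_1=F$ and $F_2=0$. In both cases $F_1$ has a VMO modulus $\varpi$ determined by the data. We write $d\mu=\tilde\omega^n=e^F\omega^n$. The number $K_0\geq1$ will be large in terms of the data, and the constants $C$ do not depend on it.

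Let $\psi$ be given by Lemma \ref{barrier} with $H=A_0e^{-F}$; its constant is controlled by (\ref{exp}). In the chart $\alpha$ put $\psi_\alpha=A\psi-|z|^2\log C_1$. For a large geometric $A$, on $\overline D_2$,
\begin{equation}\label{psi}
-C\leq\psi_\alpha\leq0,\qquad\tl\psi_\alpha-C_2(\tau+1)\geq A_0e^{-F}+\hat u^{\frac1{2n}}-C.
\end{equation}
For $K\geq K_0$ we define the nonnegative functions
$$v_{\alpha,K}(z)=\max_{0\leq t\leq1}\big[W_\alpha(z,te^{\psi_\alpha(z)})-Kt^2\big],\qquad V_\alpha=\int_{K_0}^\infty v_{\alpha,K}K^{p-1}dK.$$
Since $\phi$ is smooth, $v_{\alpha,K}\equiv0$ for all large $K$, and $v_{\alpha,K}$ is the maximum of a family that is bounded in $C^2$. Thus $V_\alpha$ is semiconvex. Let $V(x)$ be the maximum of $V_\alpha(x)$ over the charts with $x\in\overline D_2$.

\begin{lemma}\label{glue}
Near any $x_0\in M$, the function $V$ is the maximum of those $V_\alpha$ for which $x_0\in D_2$. In particular, $V$ is locally semiconvex.
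\end{lemma}

\begin{proof}
It suffices to show that $V_\alpha(x)\leq V_\beta(x)$ if $3\leq|z|^2\leq4$ at $x$ in the chart $\alpha$, and $|z|<1$ at $x$ in the chart $\beta$. At such a point $e^{\psi_\alpha}\leq C_1^{-2}e^{\psi_\beta}$. With $t'=t/C_1$, (\ref{W3}) gives
$$W_\alpha(x,te^{\psi_\alpha})-Kt^2\leq C_1\big[W_\beta(x,t'e^{\psi_\beta})-C_1K(t')^2\big].$$
So $v_{\alpha,K}\leq C_1v_{\beta,C_1K}$, and $V_\alpha\leq C_1^{1-p}V_\beta$.
\end{proof}

Suppose that $v_{\alpha,K}(z)>0$. Let $t>0$ attain the maximum, and put $r=te^{\psi_\alpha(z)}$. Then
$$Kr^2\leq Kt^2<W(z,r)\leq C,$$
so $t\leq\frac14$ when $K_0$ is large. Differentiating in $t$, and comparing $t$ with $4t$, we find
\begin{equation}\label{crit}
r\partial_rW=2Kt^2,\qquad W(z,4r)-W(z,r)\leq15Kt^2.
\end{equation}
By (\ref{W1}), (\ref{W2}) and $r\leq t\leq Cr$, there is a constant $C_4$, independent of $K_0$, with
\begin{equation}\label{level}
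C_4^{-1}K<\av{1+U}_r(z)\leq C_4K.
\end{equation}
In a given chart, call a radius $r\in(0,1)$ \emph{$K$-admissible} at $z\in D_2$ if
$$W(z,r)>Kr^2\quad\text{and}\quad\av{1+U}_r(z)>C_4^{-1}K.$$
For continuous $h$, let $G_K[h](x)$ be the supremum of $|h-\av{h}_r|(x)$ over all charts with $x\in D_2$ and all $K$-admissible $r$. If there is no such radius, set $G_K[h](x)=0$. This function is lower semicontinuous in $(x,K)$.

\begin{lemma}\label{LV}
Almost everywhere on $M$,
$$\tl V\geq C^{-1}u^p-K_0^p+A_0e^{-F}V-\int_{K_0}^\infty G_K[F]\,K^{p-1}dK.$$
\end{lemma}

\begin{proof}
By Alexandrov's theorem, $V$ is twice differentiable almost everywhere. Take such a point, and a chart in which it is $z_0\in D_2$ and $V(z_0)=V_\alpha(z_0)$. Let $t_K$ be the smallest maximizer in the definition of $v_{\alpha,K}(z_0)$. It is nonincreasing in $K$, and it vanishes exactly when $v_{\alpha,K}(z_0)=0$. Put
$$w_K(z)=W(z,t_Ke^{\psi_\alpha(z)})-Kt_K^2.$$
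The smooth function $\int_{K_0}^\infty w_KK^{p-1}dK$ touches $V$ from below at $z_0$. Hence, at $z_0$,
$$\tl V\geq\int_{K_0}^\infty\tl w_K\,K^{p-1}dK.$$

By (\ref{W1}), $\lim_{r\to0}W(z_0,r)/r^2\geq C^{-1}u(z_0)$. So there is a constant $C_5$ such that $u(z_0)>C_5K$ implies both $t_K>0$ and $U(z_0)\geq c_nC_4K$. We claim that at $z_0$
\begin{equation}\label{goodlambda}
\tl w_K\geq\mathbf 1_{\{u>C_5K\}}-G_K[F]+2Kt_K^2A_0e^{-F}.
\end{equation}
If $t_K=0$, then $w_K\equiv0$ and $u(z_0)\leq C_5K$, so the claim holds. If $t_K>0$, then $r=t_Ke^{\psi_\alpha(z_0)}$ is $K$-admissible, and $\hat u(z_0)\geq C^{-1}K_0$. For large $K_0$, the right side of the last inequality in (\ref{psi}) is then at least $A_0e^{-F}$. Now (\ref{goodlambda}) follows from Lemma \ref{key}(a),(b) with $\sigma=\log t_K+\psi_\alpha$, together with (\ref{crit}) and (\ref{level}).

The function $K\mapsto v_{\alpha,K}(z_0)$ is convex and Lipschitz, with derivative $-t_K^2$ almost everywhere. Integration by parts gives $\int_{K_0}^\infty t_K^2K^pdK\geq pV(z_0)$. The lemma follows by integrating (\ref{goodlambda}) against $K^{p-1}dK$.
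\end{proof}

\begin{lemma}\label{osc}
We have
$$\int_{K_0}^\infty K^{p-1}\int_MG_K[F_1]\,d\mu\,dK\leq C\varpi(CK_0^{-1/2})\int_M(1+u)^pd\mu.$$
\end{lemma}

\begin{proof}
Fix $K$. A coordinate ball with $K$-admissible radius $r$ lies in a concentric geodesic ball $B$ of comparable radius and volume. This radius is at most $CK^{-1/2}$, since $Kr^2<W\leq C$. Also $(1+u)_B\geq C^{-1}K$, so $\hat u>C^{-1}K$ on $B$ after enlarging $C$. By Vitali's lemma, we can select disjoint balls $B_j$ among these such that each $B$ lies in some $5B_j$. Put $h_j=|F_1-(F_1)_{5B_j}|\mathbf 1_{5B_j}$. Then
$$G_K[F_1]\leq C\sum_j\mathbf 1_{5B_j}\cM h_j.$$
By (\ref{exp}) and Jensen's inequality, $|5B_j|^{1/2}\|e^F\|_{L^2(5B_j)}\leq C\mu(B_j)$. The Cauchy-Schwarz inequality and the $L^2$ maximal theorem therefore give
$$\int_MG_K[F_1]\,d\mu\leq C\varpi(CK^{-1/2})\sum_j\mu(B_j)\leq C\varpi(CK_0^{-1/2})\,\mu\{\hat u>C^{-1}K\}.$$
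After integrating in $K$, it remains to see that $\int_M\hat u^pd\mu\leq C\int_M(1+u)^pd\mu$. By (\ref{exp}), $(e^F)_B(e^{-F})_B\leq C$ for all balls. So $e^F$ is an $A_2$ weight, and Muckenhoupt's theorem \cite{Mu,Cal} says that $\cM$ is bounded on $L^p(\mu)$ for $p\geq2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
The singular part of the Hessian of a semiconvex function is nonnegative. So (\ref{stokes}), in the sense of distributions, gives
$$\int_M\tl V\,d\mu\leq n\int_MV\ddb\tilde\omega^{n-1},$$
where $\tl V$ is the function defined almost everywhere. By Lemmas \ref{LV} and \ref{osc},
\begin{equation}\label{final}
C^{-1}\int_Mu^pd\mu\leq CK_0^p+C\varpi(CK_0^{-1/2})\int_M(1+u)^pd\mu+I_1+I_2,
\end{equation}
where
$$I_1=\int_MV\big(n\ddb\tilde\omega^{n-1}-A_0\omega^n\big),\qquad I_2=\int_{K_0}^\infty K^{p-1}\int_MG_K[F_2]\,d\mu\,dK.$$
In case (2), $I_1\leq0$ and $I_2=0$.

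In case (1), apply Corollary \ref{cormorrey} with $\gamma=2-\frac1{p+1}$. A $K$-admissible radius satisfies $Kr^2<W\leq Cr^\gamma$, so both $r$ and $W(z,r)$ are at most $CK^{-p-1}$. Hence $v_{\alpha,K}\leq CK^{-p-1}$ and $V\leq C$. By (\ref{F2}), $G_K[F_2]\leq CK^{-p-1}\cM|\nabla F_2|$, so $I_2\leq C$. By (\ref{stokes}), Young's inequality and (\ref{exp}), for any $\epsilon>0$,
$$I_1\leq C\int_M(1+u)^{n-2}\omega^n\leq\epsilon\int_Mu^pd\mu+C(\epsilon).$$

Taking $\epsilon$ small and $K_0$ large in (\ref{final}), we obtain $\int_Mu^pe^F\omega^n\leq C$ in both cases. Since $p$ is arbitrary, H\"{o}lder's inequality and (\ref{exp}) remove the weight $e^F$. The $L^p$ estimates for $\triangle$ and Theorem \ref{C0} finish the proof.
\end{proof}

\section{The Laplacian estimate}\label{secL}
Here the constants depend on $\|F\|_{W^1L^{2n,1}}$, $M$ and $\omega$. In particular $|F|\leq C$, so $u\geq C^{-1}$ and $\tau\leq Cu^{n-1}$. We use the inequality
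\begin{equation}\label{AY}
\tl u\geq\triangle F-Cu\tau\geq\triangle F-Cu^n.
\end{equation}
Its first half is \cite[Lemma 2.2]{Chu} with $\epsilon=1$, which comes from \cite[(9.5)]{TW3}.

\begin{lemma}\label{cacc}
Let $w=\log u$. There is a function $Y\geq0$ with $\|Y\|_{L^{2n,1}}\leq C$ such that, for all $a\in\mathbb R$ and $\delta\geq0$,
$$\int_{\{a<w<a+\delta\}}|\nabla w|^2\omega^n\leq(1+\delta)\int_{\{w>a\}}Y^2\omega^n.$$
\end{lemma}

\begin{proof}
Let $k=e^a$ and $\beta(t)=\min\{(t-k)_+,(e-1)k\}$. Its primitive $\Phi(t)=\int_0^t\beta$ satisfies $0\leq\Phi(t)\leq t\beta(t)$. Apply (\ref{stokes}) to $\Phi(u)$, use (\ref{AY}), and integrate by parts once. This gives
\begin{align*}
\int_M\beta'(u)|\tilde\nabla u|^2\tilde\omega^n&\leq C\int_M\beta(u)u^n\omega^n-\int_M\beta(u)e^F\triangle F\,\omega^n\\
&\leq C\int_M\beta(u)\big(u^n+|\nabla F|^2\big)\omega^n+C\int_M\beta'(u)|\nabla u||\nabla F|\,\omega^n.
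\end{align*}
On $\{k<u<ek\}$ we have $|\tilde\nabla u|^2\geq|\nabla u|^2/u\geq k|\nabla w|^2$ and $|\nabla u|\leq ek|\nabla w|$. Also $\beta(u)\leq2k\mathbf 1_{\{w>a\}}$. We divide by $k$ and absorb the last term by the Cauchy-Schwarz inequality, obtaining
$$\int_{\{a<w<a+1\}}|\nabla w|^2\omega^n\leq\int_{\{w>a\}}Y^2\omega^n,\qquad Y=C\big(|\nabla F|+u^{n/2}\big).$$
Summing over at most $1+\delta$ unit intervals gives the inequality. By Theorem \ref{thmB}(1), $u^{n/2}$ is bounded in $L^{4n}\subset L^{2n,1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
For $j\geq1$ let $m_j=2^{-j}|M|$ and $a_j=\inf\{a:|\{w>a\}|\leq m_j\}$. Then
$$|\{w>a_j\}|\leq m_j\leq|\{w\geq a_j\}|,$$
and $a_j$ increases to $\max_Mw$. The bound on $\|u\|_{L^1}$ gives $a_1\leq C$.

Put $\delta_j=a_{j+1}-a_j$. The function $\min\{(w-a_j)_+,\delta_j\}$ vanishes on at least half of $M$, and it equals $\delta_j$ on a set of volume at least $m_{j+1}$. By the Sobolev-Poincar\'{e} inequality and Lemma \ref{cacc},
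$$\delta_j^2\leq(1+\delta_j)d_j^2,\qquad\text{where}\quad d_j^2=Cm_j^{\frac1n-1}\int_0^{m_j}Y^*(t)^2dt.$$
Hence $\delta_j\leq d_j+d_j^2$. Splitting the integral at the points $m_i$ and using $n\geq2$, we get
$$\sum_jd_j\leq C\sum_jm_j^{\frac1{2n}-\frac12}\sum_{i>j}m_i^{\frac12}Y^*(m_i)\leq C\sum_im_i^{\frac1{2n}}Y^*(m_i)\leq C\|Y\|_{L^{2n,1}}.$$
Therefore $\max_Mw=a_1+\sum_j\delta_j\leq C$.
\end{proof}

\section{The third order estimate and the solution of the equation}
We first show that the coefficients of $\tl$ have small mean oscillation.

\begin{lemma}\label{vmo}
Consider a family of smooth solutions of (\ref{MA}) for which $u$ and $|F|$ are uniformly bounded and the functions $F$ are equicontinuous. Then, in each chart, the matrices $\tilde g$ have a common VMO modulus on $D_3$.
\end{lemma}

\begin{proof}
Otherwise there are members $\tilde g_j$ of the family, points $z_j\in\overline D_3$ and radii $r_j\to0$ such that the mean oscillation of $T_j(y)=\tilde g_j(z_j+r_jy)$ on $D_1$ stays away from zero. We have $C^{-1}I\leq T_j\leq CI$. Along a subsequence, $T_j\to T$ locally weakly-$*$ on $\mathbb C^n$, and $\det T_j$ tends locally uniformly to a constant $c>0$.

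On any fixed ball, $T_j+g(z_j)-g(z_j+r_jy)=T_j+O(r_j)$ is the matrix of a bounded closed positive form. On a smaller ball these forms have potentials that are bounded in $W^{2,p}$ for every $p<\infty$. The Monge-Amp\`{e}re operator is continuous under uniform convergence \cite{BT}, so $\det T=c$.

A plurisubharmonic solution of $\det(v_{i\bar j})=c$ with bounded complex Hessian is smooth \cite{BD}. If it is entire, its complex Hessian is constant \cite{RS}. Thus $T$ is constant, and
$$\int_{D_1}\big(\tr(T^{-1}T_j)-n-\log\det(T^{-1}T_j)\big)\,d\eta\to0.$$
The integrand is at least $C^{-1}|T_j-T|^2$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Mollify $F$ with a partition of unity. We get smooth $F^{(k)}\to F$ in $L^1$ whose data in Theorem \ref{thmB} are uniform in $k$. If $F\in W^1L^{2n,1}$, the convergence holds in that space, and so it is uniform. By \cite{TW2}, there are constants $b_k$ and smooth solutions $\phi_k$ of (\ref{MA}) with $F^{(k)}+b_k$ in place of $F$.

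We check that $b_k$ is bounded. Let $\omega_G$ be a Gauduchon metric conformal to $\omega$. The integral $\int_M\tilde\omega_k\wedge\omega_G^{n-1}$ does not depend on $k$, and $n+\triangle\phi_k\geq ne^{(F^{(k)}+b_k)/n}$. So $b_k\leq C$. Now apply Lemma \ref{barrier} with the constant function $H=e^{-b_k/n}$. At a maximum point of $\psi$ it gives $e^{-b_k/n}\leq C$.

By Theorem \ref{thmB}, along a subsequence $b_k\to b$, and $\phi_k\to\phi$ in $C^1$ and weakly in every $W^{2,p}$. By (\ref{exp}), $e^{F^{(k)}}\to e^F$ in $L^1$. The convergence theorem of \cite{BT} shows that $\tilde\omega^n=e^{F+b}\omega^n$. Since $\phi\in W^{2,n}$, this holds almost everywhere. As $\tilde\omega\geq0$, we also get $\tilde\omega>0$ almost everywhere.

Suppose now that $F\in W^1L^{2n,1}$. By Theorem \ref{thmA} and Lemma \ref{vmo}, the operators $\tl_k$ are uniformly elliptic, and their coefficients have a common VMO modulus. By \cite{CFL}, their inverses for the Dirichlet problem on $D_2$ are uniformly bounded from $L^p$ to $W^{2,p}$, for each $1<p<\infty$. By real interpolation, they are uniformly bounded from $L^{2n,1}$ to $W^2L^{2n,1}$. For a real coordinate derivative $\partial_x$,
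$$\tl_k(\partial_x\phi_k)=\partial_x\big(F^{(k)}+\log\det g\big)-\tilde g_k^{i\bar j}\partial_xg_{i\bar j}.$$
Let $\zeta$ be a cutoff supported in $D_2$ and equal to $1$ on $D_1$. By the $W^{2,p}$ bounds, $\tl_k(\zeta\partial_x\phi_k)$ is bounded in $L^{2n,1}$. So $\phi_k$ is bounded in $W^3L^{2n,1}$, and $\phi\in W^3L^{2n,1}\subset C^2$.

Finally, take two classical solutions. Comparing the equations at the maximum and at the minimum of their difference shows that the constants $b$ agree. The difference then solves a linear uniformly elliptic equation without lower order terms. It is constant by the strong maximum principle, and zero by the normalization.
\end{proof}

\section{Appendix}
We show that the exponents in our theorems cannot be improved on any $(M,\omega)$. Take a chart with $g_{i\bar j}(0)=\delta_{ij}$, and write $t=-\log|z|$.

\begin{theorem}
There are smooth solutions $\phi_k$ of (\ref{MA}) with $\sup_M\triangle\phi_k\to\infty$, for which the functions $F$ are equicontinuous, uniformly bounded, and bounded in $W^1L^{2n,s}$ for every $s>1$.
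\end{theorem}

\begin{proof}
Choose smooth functions $\beta_k$ on $\mathbb R$ with $0\leq\beta_k(x)\leq\max(x,0)$ and $\beta_k(x)=k$ for large $x$, whose first three derivatives are bounded independently of $k$. Fix a large $L$. On $\{t\geq\exp(e^L)\}$ put
$$a=\beta_k(\log\log t-L),\qquad\phi_k=(e^a-1)|z^1|^2+(e^{-a}-1)|z^2|^2.$$
Extend $\phi_k$ by zero and subtract a constant to normalize it. It is smooth, since $a=k$ near the origin.

On the set above, $1\leq e^a\leq\log t$ and $|\nabla^ja|\leq Ct^{-1}|z|^{-j}$ for $j=1,2,3$. Hence
$$\tilde g=\Lambda+R,\qquad\Lambda=\operatorname{diag}(e^a,e^{-a},1,\dots,1),\qquad|R|+|z||\nabla R|\leq C\frac{\log t}{t}.$$
So $\tilde g>0$ if $L$ is large, independently of $k$. Since $\det\Lambda=1$, we have $F=\log\det(I+\Lambda^{-1}R)-\log\det g$, and
$$|F|+|z||\nabla F|\leq C\frac{(\log t)^2}{t}.$$
Elsewhere $F=0$. This gives the uniform bound and the equicontinuity. Moreover, for $1<s<\infty$,
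$$\|\nabla F\|_{L^{2n,s}}^s\leq C\int_{\exp(e^L)}^\infty\frac{(\log t)^{2s}}{t^s}\,dt<\infty.$$
On the other hand, $n+\triangle\phi_k\geq e^k$ at the origin.
\end{proof}

In particular, $p=\infty$ is not allowed in Theorem \ref{thmB}.

\begin{remark}
Let $F=-\epsilon\log|z|$ near the origin, with $0<\epsilon<1$, and let $F$ be smooth elsewhere. Then $F$ lies in $W^1L^{2n,\infty}$, in $BMO$, and in $W^{1,q}$ for all $q<2n$. Any solution of $\tilde\omega^n=e^{F+b}\omega^n$ satisfies $n+\triangle\phi\geq ne^{(F+b)/n}$, so $\phi\notin W^{2,p}$ for $p\geq2n^2/\epsilon$. Thus Theorem \ref{thmC} extends to none of these spaces.
\end{remark}

\begin{thebibliography}{99}
\bibitem{BT} E. Bedford and B. A. Taylor, \emph{The Dirichlet problem for a complex Monge-Amp\`{e}re equation}, Invent. Math. 37 (1976).
\bibitem{Bl} Z. B\l ocki, \emph{On the uniform estimate in the Calabi-Yau theorem, II}, Sci. China Math. 54 (2011).
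\bibitem{BD} Z. B\l ocki and S. Dinew, \emph{A local regularity of the complex Monge-Amp\`{e}re equation}, Math. Ann. 351 (2011).
\bibitem{BW} H. Brezis and S. Wainger, \emph{A note on limiting cases of Sobolev embeddings and convolution inequalities}, Comm. Partial Differential Equations 5 (1980).
\bibitem{Caf} L. Caffarelli, \emph{Interior $W^{2,p}$ estimates for solutions of the Monge-Amp\`{e}re equation}, Ann. of Math. 131 (1990).
\bibitem{CKNS} L. Caffarelli, J. J. Kohn, L. Nirenberg and J. Spruck, \emph{The Dirichlet problem for nonlinear second-order elliptic equations, II}, Comm. Pure Appl. Math. 38 (1985).
\bibitem{Cal} A. P. Calder\'{o}n, \emph{Inequalities for the maximal function relative to a metric}, Studia Math. 57 (1976).
\bibitem{CH} X. X. Chen and W. Y. He, \emph{The complex Monge-Amp\`{e}re equation on compact K\"{a}hler manifolds}, Math. Ann. 354 (2012).
\bibitem{CFL} F. Chiarenza, M. Frasca and P. Longo, \emph{$W^{2,p}$-solvability of the Dirichlet problem for nondivergence elliptic equations with VMO coefficients}, Trans. Amer. Math. Soc. 336 (1993).
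\bibitem{Chu} J. Chu, \emph{The complex Monge-Amp\`{e}re equation on some compact Hermitian manifolds}, Pacific J. Math. 276 (2015); arXiv:1404.5445.
\bibitem{De} J.-P. Demailly, \emph{Regularization of closed positive currents of type $(1,1)$ by the flow of a Chern connection}, Aspects Math. E26, Vieweg, 1994.
\bibitem{DHH} J. Deng, J. Hu, L. Huang, J. Liu, L. Sheng and X. Zhang, \emph{An optimal interior $C^{2,\beta}$ estimate for the complex Monge-Amp\`{e}re equation}, arXiv:2611.41865.
\bibitem{DK} S. Dinew and S. Ko\l odziej, \emph{Pluripotential estimates on compact Hermitian manifolds}, Adv. Lect. Math. 21, Int. Press, 2012.
\bibitem{Hess} \emph{Global $C^{2,\alpha}$ estimates for complex $k$-Hessian equations on compact Hermitian manifolds}, arXiv:2612.15060.
\bibitem{GL} V. Guedj and C. H. Lu, \emph{Quasi-plurisubharmonic envelopes 3: Solving Monge-Amp\`{e}re equations on hermitian manifolds}, J. Reine Angew. Math. 800 (2023).
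\bibitem{GPT} B. Guo, D. H. Phong and F. Tong, \emph{On $L^\infty$ estimates for complex Monge-Amp\`{e}re equations}, Ann. of Math. 198 (2023).
\bibitem{Hu} Q. Huang, \emph{Sharp regularity results on second derivatives of solutions to the Monge-Amp\`{e}re equation with VMO type data}, Comm. Pure Appl. Math. 62 (2009).
\bibitem{HLT} J.-Y. Hung, J. Liu and N. Trudinger, \emph{A new approach to interior estimates for fully nonlinear elliptic equations, II: Complex Monge-Amp\`{e}re equations}, arXiv:2612.40295.
\bibitem{JLZ} X. Jin, J. Liu and X. Zhang, \emph{Interior regularity of real and complex $k$-Hessian equations}, arXiv:2612.06142.
\bibitem{Ki} C. O. Kiselman, \emph{The partial Legendre transformation for plurisubharmonic functions}, Invent. Math. 49 (1978).
\bibitem{Ko} S. Ko\l odziej, \emph{Some sufficient conditions for solvability of the Dirichlet problem for the complex Monge-Amp\`{e}re operator}, Ann. Polon. Math. 65 (1996).
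\bibitem{LWZ} H. Li, B. Wang and K. Zheng, \emph{Global $C^{2,\alpha}$ estimate for complex Monge-Amp\`{e}re equations on compact K\"{a}hler manifolds}, arXiv:2610.14870.
\bibitem{MS} Miao and Shen, preprint, Theorems 1.1 and 1.2, as quoted in \cite[Section 1.1]{Se}.
\bibitem{Mu} B. Muckenhoupt, \emph{Weighted norm inequalities for the Hardy maximal function}, Trans. Amer. Math. Soc. 165 (1972).
\bibitem{RS} D. Riebesehl and F. Schulz, \emph{A priori estimates and a Liouville theorem for complex Monge-Amp\`{e}re equations}, Math. Z. 186 (1984).
\bibitem{Se} R. Seyyedali, \emph{Second order estimates for complex Monge-Amp\`{e}re equations with continuous right-hand side on compact K\"{a}hler manifolds}, arXiv:2612.42415.
\bibitem{St} E. M. Stein, \emph{Editor's note: the differentiability of functions in $\mathbb R^n$}, Ann. of Math. 113 (1981).
\bibitem{TW2} V. Tosatti and B. Weinkove, \emph{The complex Monge-Amp\`{e}re equation on compact Hermitian manifolds}, J. Amer. Math. Soc. 23 (2010).
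\bibitem{TW3} V. Tosatti and B. Weinkove, \emph{On the evolution of a Hermitian metric by its Chern-Ricci form}, J. Differential Geom. 99 (2015).
\bibitem{Ya} S.-T. Yau, \emph{On the Ricci curvature of a compact K\"{a}hler manifold and the complex Monge-Amp\`{e}re equation, I}, Comm. Pure Appl. Math. 31 (1978).
\end{thebibliography}

\end{document}
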